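\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\val}{val}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{The asymptotic number of $H$-copies in graphs\\ with a forbidden forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\ex(n,H,F)$ denote the largest number of copies of $H$ in an $n$-vertex graph with no copy of $F$. Letzter proved that $\ex(n,H,T)=\Theta(n^r)$, for an integer $r$, whenever $T$ is a tree that is not contained in $H$. We prove the asymptotic formula $\ex(n,H,T)=(c+o(1))n^r$, and we do so with any finite family of forests in place of $T$. The constant $c$ is a supremum over blow-ups of finite graphs. We also show that it cannot be determined in general: already for $T=K_{1,4}$ and connected $H$, no algorithm approximates $c$ to within a constant factor.
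\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $H$ and a family of graphs $\F$, the \emph{generalised Tur\'an number} $\ex(n,H,\F)$ is the largest number of copies of $H$ in an $n$-vertex graph that is $\F$-free, that is, has no member of $\F$ as a subgraph. We write $\ex(n,H,F)$ when $\F=\{F\}$, and we assume throughout that $H$ and the members of $\F$ have no isolated vertices. The systematic study of this function began with Alon and Shikhelman \cite{AS}; see \cite{GP} for a survey.

Answering a question from \cite{AS}, Letzter \cite{Letzter} showed that for every tree $T$ and every $T$-free graph $H$,
\begin{equation}\label{eq:letzter}
\ex(n,H,T)=\Theta(n^r)\quad\text{for an explicit integer } r=r(H,T).
\end{equation}
Integer exponents have since been established in related settings. Liu \cite{Liu} obtained them for host graphs from a hereditary class of bounded expansion (which the $T$-free graphs need not form). English and Spiro \cite{ES} obtained them when $H$ is a tree and $\F$ is any family containing a forest. These results determine only the order of magnitude.

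The leading term is known for some special pairs, for instance when $H$ and $T$ are paths \cite{GSTZ}, and when $T$ is a star and $H$ is a clique \cite{Chase} or a tree \cite{CJK}. For $H=K_2$ it is given by the Erd\H{o}s--S\'os conjecture, which was proved recently by GPT-6 Astra (see \cite{AB,RS}). When $r=1$ and $T$ is a tree, taking disjoint unions shows that $\ex(n,H,T)/n$ converges. This argument does not apply when $r\ge2$ or when the forbidden graph is disconnected. Indeed, F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete \cite[Section 6]{FJKMV} pointed out that even the convergence of $\ex(n,K_2,F)/n$ for a forest $F$ was an open problem.

Our first theorem turns \eqref{eq:letzter} into an asymptotic formula and extends it to forests. Its case $H=K_2$ solves the problem just mentioned.

\begin{thm}\label{thm:main}
Let $\F$ be a finite non-empty family of forests and let $H$ be an $\F$-free graph. Then there are an integer $r=r(H,\F)\ge0$ and a real number $c=c(H,\F)>0$ such that
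\[
\ex(n,H,\F)=(c+o(1))\,n^r .
\]
\end{thm}

No other bipartite graph can take the place of a forest here. If $F$ is bipartite and has a cycle, then $\ex(n,K_2,F)$ lies between $n^{1+\varepsilon}$ and $n^{2-\varepsilon}$ for some $\varepsilon>0$ and all large $n$.

The exponent $r$ can be found by inspecting the subsets of $V(H)$, and one would like to find $c$ as well. Letzter \cite{Letzter} raised the problem of determining $\ex(n,H,T)$ asymptotically, and suspected that it might be out of reach in general. We express $c$ as a supremum over finite configurations (Theorem~\ref{thm:explicit}). Our second theorem shows that there is no general way to evaluate it.

\begin{thm}\label{thm:uncomputable}
Fix integers $\Delta\ge3$ and $C\ge1$, and let $T=K_{1,\Delta+1}$. There is no algorithm that, given a connected graph $H$ of maximum degree at most $\Delta$, outputs a rational number $q$ with
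\[
c(H,T)/C\le q\le C\cdot c(H,T).
\]
\end{thm}

For these pairs $r=1$. As $\ex(n,H,T)$ can be computed for each $n$, it follows that the error term in Theorem~\ref{thm:main} admits no bound that tends to $0$ at a rate computable from $H$. The condition $\Delta\ge3$ is necessary: for $\Delta=2$ the constant is $1$ if $H$ is a path and $1/|H|$ if $H$ is a cycle.

The proof of Theorem~\ref{thm:main} is self-contained. Theorem~\ref{thm:uncomputable} rests on the undecidability theorem of Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV}, which they used to refute the Aldous--Lyons conjecture. The closest earlier application is due to Lyons, Terlov and Vidny\'anszky \cite{LTV}, who deduced that the regularity lemma for bounded degree graphs has no computable bound. Their result concerns the whole distribution of neighbourhoods in a graph, whereas we need hardness for the number of copies of one graph.

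Theorems~\ref{thm:main} and~\ref{thm:uncomputable} are proved in Sections~\ref{sec:main} and~\ref{sec:uncomputable}, and Section~\ref{sec:conc} lists some questions that remain.

\section{The proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $H$ and $\F$ as in the theorem. Write $h=|H|$, and let $t$ be the largest number of vertices in a member of $\F$. Two definitions are needed to specify $r$ and $c$. The blow-up and the exponent are those of \cite{Letzter}.

\begin{defn}
Let $G$ be a graph, $Z\subseteq V(G)$ and $k\ge1$. The \emph{blow-up} $G_Z^k$ is formed from $k$ disjoint copies of $G$ by merging, for each $z\in Z$, the $k$ copies of $z$ into one vertex. The $k$ copies of $V(G)\setminus Z$ are its \emph{layers}. We call $Z$ \emph{safe} in $G$ if $G_Z^t$ is $\F$-free.
\end{defn}

A copy of a member of $\F$ meets at most $t$ layers. So if $Z$ is safe, then $G_Z^k$ is $\F$-free for every $k$.

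\begin{defn}\label{defn:rc}
Let $r=r(H,\F)$ be the largest number of components of $H-U$, where $U$ is safe in $H$. (The set $V(H)$ is safe, so $r$ is well defined.) Let $N(G,Z)$ be the number of copies $H'$ of $H$ in $G$ such that $H'-Z$ has at least $r$ components, and put
\[
c=c(H,\F)=\sup\left\{\frac{N(G,Z)}{|G|^r}\ :\ G\text{ is a non-empty graph and $Z$ is safe in $G$}\right\}.
\]
\end{defn}

\begin{thm}\label{thm:explicit}
With $r$ and $c$ as in Definition~\ref{defn:rc}, we have $0<c<\infty$ and $\ex(n,H,\F)/n^r\to c$.
\end{thm}

The lower bound comes from blowing up. For the upper bound we show that an extremal graph can itself be blown up, after a negligible change. We let $Z$ consist of a bounded number of the vertices that lie in the most copies of $H$. Then almost every copy has $r$ components outside $Z$ (Claim~\ref{claim:components}), and $Z$ becomes safe once a bounded number of other vertices are deleted (Claim~\ref{claim:safe}). A pigeonhole argument ensures that the deleted vertices lie in few copies.

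Claims~\ref{claim:regular} and~\ref{claim:structure} prepare for this, and on the way they give the order of magnitude. The first is a simple variant of F\"uredi's lemma on homogeneous subfamilies \cite{Furedi}. The second adapts Letzter's idea of ordering the vertices of $H$ by dependence and then embedding the forbidden tree piece by piece.

An \emph{embedding} is an injective homomorphism. Let $\Phi$ be a family of embeddings of $H$ into a graph $G$. We add a dummy symbol $*$ and set $\phi(*)=*$ for all $\phi\in\Phi$. For $u\in V(H)\cup\{*\}$ and $w\in V(H)$, say that $u$ \emph{determines} $w$ if any two members of $\Phi$ that agree at $u$ also agree at $w$. This relation is reflexive and transitive on $V(H)$, and if $u$ determines $w$ in $\Phi$ then it does so in every subfamily. We call a non-empty family $\Phi$ \emph{regular} if
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} the sets $V_u=\{\phi(u):\phi\in\Phi\}$, for $u\in V(H)$, are pairwise disjoint;
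\item\label{R2} whenever $u\in V(H)\cup\{*\}$ does not determine $w\in V(H)$, the set $\{\psi(w):\psi\in\Phi,\ \psi(u)=\phi(u)\}$ has at least $t$ elements for every $\phi\in\Phi$.
\end{enumerate}

\begin{claim}\label{claim:regular}
There is a constant $K=K(h,t)$ such that every non-empty family $\Phi$ of embeddings of $H$ into a graph has a regular subfamily of size at least $|\Phi|/K$.
\end{claim}

\begin{proof}
Give each vertex of the graph an independent uniformly random label from $V(H)$, and keep those $\phi$ for which $\phi(u)$ has label $u$ for every $u$. Some labelling keeps at least $h^{-h}|\Phi|$ members, and these satisfy \ref{R1}.

We now work in rounds. Let $p=h(h+1)$ be the number of pairs $(u,w)$, and let $\Psi$ be the family at the start of a round. Suppose that $u$ does not determine $w$ in $\Psi$, and that for some $x$ the remaining members with $\psi(u)=x$ take at least one but fewer than $t$ values at $w$. Then delete all these members and charge them to $(u,w)$. Repeat this for as long as possible.

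If at least half of $\Psi$ remains, then the remaining family is regular and we stop. Otherwise, at least $|\Psi|/(2p)$ members were charged to one pair $(u,w)$. Each $x$ occurs in at most one deletion for this pair. Among the members deleted with a given $x$, keep those with the most common value at $w$. Together they form a subfamily of size at least $|\Psi|/(2pt)$ in which $u$ determines $w$, and we start a new round with it.

Each restart increases the number of pairs $(u,w)$ such that $u$ determines $w$. So there are at most $p$ restarts, and $K=2h^h(2pt)^p$ will do.
\end{proof}

\begin{claim}\label{claim:structure}
Let $\Phi$ be a regular family of embeddings of $H$ into an $\F$-free graph $G$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{itm:edge} For every edge of $H$, one of its ends determines the other.
\item\label{itm:sources} If $|\Phi|\ge2$, then there is a set $A\subseteq V(H)$ with $|A|\le r$ such that every vertex of $H$ is determined by a vertex of $A$.
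\end{enumerate}
\end{claim}

\begin{proof}
If \ref{itm:edge} fails for an edge $uw$, then by \ref{R2} the edges $\phi(u)\phi(w)$, $\phi\in\Phi$, form a graph of minimum degree at least $t$. Such a graph contains every forest on at most $t$ vertices, a contradiction.

For \ref{itm:sources}, call two vertices of $H$ equivalent if each determines the other. Let $W_1,\dots,W_a$ be the equivalence classes whose vertices are not determined by any vertex of $H$ outside the class. Choose one vertex from each of them to form $A$. Then every vertex is determined by a vertex of $A$. Put $U=V(H)\setminus(W_1\cup\dots\cup W_a)$. By \ref{itm:edge} there are no edges between distinct classes $W_i$, so $H-U$ has at least $a$ components. It therefore suffices to show that $U$ is safe in $H$.

A vertex $w\in W_i$ is not determined by any vertex of $U$. Nor is it determined by $*$. If it were, then every vertex would determine $w$, so $W_i=V(H)$ and $|\Phi|=1$.

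Suppose that some $F\in\F$ is a subgraph of $H_U^t$, and let $\pi:V(F)\to V(H)$ be the natural projection. Partition $V(F)$ into \emph{pieces}: the single vertices of $F$ that lie in $U$, and the vertex sets of the components of $F-U$. A piece of the second kind lies in one layer, so $\pi$ maps it injectively into one of the sets $W_i$. Contracting the pieces of $F$ leaves a forest. Hence we can order the pieces so that each sends at most one edge to the earlier ones.

We build an embedding $f$ of $F$ into $G$ in this order, with $f(x)\in V_{\pi(x)}$ for all $x$. Let $X$ be the next piece. If $X$ has a neighbour $y$ in an earlier piece, put $u=\pi(y)$ and $\Psi=\{\psi\in\Phi:\psi(u)=f(y)\}$. Otherwise put $u=*$ and $\Psi=\Phi$. In both cases $\Psi$ is non-empty. For any $\psi\in\Psi$, setting $f=\psi\circ\pi$ on $X$ preserves the edges inside $X$ and the edge to $y$, if there is one. It remains to choose $\psi$ so that $f$ stays injective.

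If $X$ is a single vertex of $U$, then no other vertex of $F$ has the same projection, and by \ref{R1} any $\psi\in\Psi$ works. Otherwise $\pi(X)\subseteq W_i$ for some $i$, and $u\in U\cup\{*\}$. Fix $w\in W_i$. Since $u$ does not determine $w$, there are $t$ members of $\Psi$ with distinct values at $w$. Every vertex of $W_i$ determines $w$, so by \ref{R1} these members map $W_i$ to pairwise disjoint sets. Fewer than $t$ vertices have been used so far, so one of these sets avoids them all.

Thus $G$ contains $F$, a contradiction.
\end{proof}

In the situation of \ref{itm:sources}, a member of $\Phi$ is specified by its values on $A$. So a regular family in an $\F$-free graph on $n$ vertices has at most $n^r$ members. Choosing one embedding for each copy of $H$ and applying Claim~\ref{claim:regular}, we get
\begin{equation}\label{eq:order}
\ex(n,H,\F)\le Kn^r .
\end{equation}

Define the \emph{weight} of a vertex of $G$ to be the number of copies of $H$ that contain it. The next claim says that a small set containing all vertices of large weight separates almost every copy.

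\begin{claim}\label{claim:components}
Suppose that $r\ge1$. Let $G$ be an $\F$-free graph on $n$ vertices, let $Z\subseteq V(G)$, and suppose that every vertex outside $Z$ has weight at most $\delta n^r$. Then the number of copies $H'$ of $H$ in $G$ such that $H'-Z$ has fewer than $r$ components is at most
\[
2^hK\left((|Z|+1)\,n^{r-1}+\sqrt{\delta}\,n^r\right).
\]
\end{claim}

\begin{proof}
We may assume that there are such copies. Choose one embedding $\phi$ for each, keep those with the most common value $U_0$ of $\phi^{-1}(Z)$, and pass to a regular subfamily $\Phi$ by Claim~\ref{claim:regular}. This loses a factor of at most $2^hK$, so it suffices to show that $|\Phi|\le(|Z|+1)n^{r-1}+\sqrt\delta\,n^r$.

We may assume that $|\Phi|\ge2$. Let $A$ be given by Claim~\ref{claim:structure}. If $|A|<r$ then $|\Phi|\le n^{r-1}$, and if $A$ meets $U_0$ then $|\Phi|\le|Z|n^{r-1}$. So suppose that $A$ consists of $r$ vertices of $H-U_0$. As $H-U_0$ has fewer than $r$ components, two of them lie in the same component.

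Some vertex $v$ of $H-U_0$ is then determined by two distinct vertices $a,b\in A$. Indeed, otherwise each vertex of $H-U_0$ is determined by exactly one vertex of $A$. By Claim~\ref{claim:structure}\ref{itm:edge} and transitivity, this vertex of $A$ is the same for adjacent vertices, and hence throughout a component. This is impossible, because each vertex of $A$ determines itself.

For $x\in V_v$, let $m_x$ be the number of $\phi\in\Phi$ with $\phi(v)=x$. Let $\alpha_x$ and $\beta_x$ be the numbers of values that these embeddings take at $a$ and at $b$. Since $a$ and $b$ both determine $v$, we have $\sum_x\alpha_x\le n$ and $\sum_x\beta_x\le n$. Counting values on $A$ gives $m_x\le\alpha_x\beta_xn^{r-2}$. Also $m_x\le\delta n^r$, because $x\notin Z$. Taking the geometric mean of the two bounds,
\[
|\Phi|=\sum_xm_x\le\sqrt\delta\,n^{r-1}\sum_x\sqrt{\alpha_x\beta_x}\le\sqrt\delta\,n^{r-1}\sum_x\frac{\alpha_x+\beta_x}2\le\sqrt\delta\,n^r.\qedhere
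\]
\end{proof}

Put $g(j)=|\F|\,t^2(j+2)^t$.

\begin{claim}\label{claim:safe}
Let $G$ be an $\F$-free graph and let $Z\subseteq V(G)$. Then there is a set $Y\subseteq V(G)\setminus Z$ with $|Y|\le g(|Z|)$ such that $Z$ is safe in $G-Y$.
\end{claim}

\begin{proof}
A \emph{type} is a triple $(F,S,\theta)$, where $F\in\F$, the set $S\subseteq V(F)$ is non-empty, and $\theta$ is an injection from a subset $R$ of $V(F)\setminus S$ into $Z$. There are at most $|\F|(|Z|+2)^t$ types. A \emph{realisation} of this type is an embedding of $F[R\cup S]$ into $G$ that extends $\theta$ and maps $S$ outside $Z$. Its \emph{trace} is the image of $S$. Call a type \emph{rare} if it does not have $t$ realisations with pairwise disjoint traces.

For each rare type take a maximal collection of pairwise disjoint traces, and let $Y$ be the union of all the chosen traces. Then $|Y|\le g(|Z|)$, and $Y$ meets the trace of every realisation of a rare type.

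Suppose that some $F\in\F$ embeds into $(G-Y)_Z^t$. Let $R$ be the preimage of $Z$, let $\theta$ be the restriction of the embedding to $R$, and let $S_1,\dots,S_q$ be the non-empty preimages of layers. Each type $(F,S_i,\theta)$ has a realisation that avoids $Y$, so it is not rare. We can therefore choose realisations of these $q$ types one after another so that their traces are pairwise disjoint, since fewer than $t$ vertices have to be avoided at each step. As $F$ has no edges between distinct sets $S_i$, these realisations and $\theta$ combine to an embedding of $F$ into $G$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Let $Z$ be safe in $G$ and let $k=\lfloor n/|G|\rfloor$, with $n\ge|G|$. The graph $G_Z^k$ is $\F$-free and has at most $n$ vertices, and it stays $\F$-free if isolated vertices are added. Given a copy $H'$ counted by $N(G,Z)$, we can place each component of $H'-Z$ in any of the $k$ layers. All the resulting copies are distinct, so $\ex(n,H,\F)\ge k^rN(G,Z)$. Hence
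\[
\liminf_{n\to\infty}\frac{\ex(n,H,\F)}{n^r}\ge c .
\]
In particular $c\le K$, by \eqref{eq:order}. Taking $G=H$ shows that $c\ge h^{-r}>0$.

For the upper bound, let $G$ be an $\F$-free graph on $n$ vertices with $m=\ex(n,H,\F)$ copies of $H$. If $r=0$ then $m=N(G,V(G))\le c$, so assume that $r\ge1$. Fix a positive integer $s$ and put $\delta=hK/s$. Define $j_0=0$ and $j_{i+1}=j_i+g(j_i)$, and suppose that $n>j_s$.

List the vertices of $G$ as $v_1,\dots,v_n$ in non-increasing order of weight. Their total weight is $hm\le hKn^r$. So for some $0\le i<s$ the set $I=\{v_j:j_i<j\le j_{i+1}\}$ has total weight at most $\delta n^r$. Let $Z=\{v_j:j\le j_i\}$. As $I$ consists of $g(|Z|)$ heaviest vertices outside $Z$, every set of at most $g(|Z|)$ vertices outside $Z$ has total weight at most $\delta n^r$.

This applies to single vertices, so the hypothesis of Claim~\ref{claim:components} holds. It also applies to the set $Y$ given by Claim~\ref{claim:safe}, so at most $\delta n^r$ copies of $H$ meet $Y$. Since $Z$ is safe in $G-Y$,
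\[
cn^r\ge N(G-Y,Z)\ge m-\delta n^r-2^hK\left((j_s+1)\,n^{r-1}+\sqrt\delta\,n^r\right).
\]
The number $j_s$ does not depend on $n$, and so
\[
\limsup_{n\to\infty}\frac{\ex(n,H,\F)}{n^r}\le c+\delta+2^hK\sqrt\delta .
\]
Letting $s\to\infty$ completes the proof.
\end{proof}

\section{The proof of Theorem \ref{thm:uncomputable}}\label{sec:uncomputable}

Fix $\Delta\ge3$ and $T=K_{1,\Delta+1}$, and let $H$ be connected with maximum degree at most $\Delta$. The safe subsets of $V(H)$ are $\emptyset$ and $V(H)$, so $r(H,T)=1$. By taking disjoint unions we see that
\begin{equation}\label{eq:star}
c(H,T)=\sup\left\{\frac{\text{number of copies of $H$ in $G$}}{|G|}\ :\ G\text{ has maximum degree at most }\Delta\right\}.
\end{equation}
We need two definitions to state the result from which we reduce.

\begin{defn}
A \emph{$k$-system} is a finite set $X$ of \emph{points} with partial injections $s_1,\dots,s_k$ from $X$ to $X$. We view $s_i(x)=y$ as an \emph{arrow} of colour $i$ from $x$ to $y$. The system is \emph{complete} if every $s_i$ is a permutation. An \emph{embedding} of one system into another is an injection that preserves arrows and their colours. Its image, consisting of points and arrows, is a \emph{copy} of the first system.
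\end{defn}

Every system can be made complete by adding arrows. In a complete system, words in $s_1^{\pm1},\dots,s_k^{\pm1}$ act on the points. The \emph{distance} from $x$ to $y$ is the length of a shortest word taking $x$ to $y$.

\begin{defn}
A \emph{test} $\tau$ consists of positive integers $k$ and $\rho$ and a collection $\mathcal A$ of sets of words of length at most $\rho$. A point $x$ of a complete $k$-system \emph{passes} if the set of words of length at most $\rho$ that fix $x$ belongs to $\mathcal A$. The \emph{value} $\val(\tau)$ is the supremum, over non-empty complete $k$-systems, of the proportion of points that pass.
\end{defn}

\begin{thm}[{\cite[Theorems 7.3 and 7.4]{BCLV}, \cite[Theorem 1.1]{BCV}}]\label{thm:bclv}
There is an algorithm that, given a Turing machine $M$, outputs a test $\tau$ such that $\val(\tau)=1$ if $M$ halts and $\val(\tau)<1$ otherwise.
\end{thm}

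In the original formulation (see also \cite[Section 2]{LTV}), a point receives a rational score in $[0,1]$ that depends only on which words from a given finite set fix it. The value is then the supremum of the average score. Declare that a point passes when its score is $1$. As there are finitely many possible scores, this does not affect whether the value equals $1$, and we obtain the form above.

The reduction has three steps. We first widen the gap between the two cases. We then replace the test, which accepts many different neighbourhoods, by the task of counting copies of a single system. Finally, we encode systems as graphs.

Fix a test $\tau=(k,\rho,\mathcal A)$ and write $\nu=\val(\tau)$. For $\ell\ge0$, call a point $x$ of a complete $k$-system \emph{$\ell$-good} if all points within distance $\ell\rho$ of $x$ pass.

\begin{claim}\label{claim:amplify}
In every complete $k$-system $X$, at most $\nu^{\ell+1}|X|$ points are $\ell$-good. If $\nu=1$, then for every $\ell$ there is a non-empty complete $k$-system in which at least half of the points are $\ell$-good.
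\end{claim}

\begin{proof}
Let $X_\ell$ be the set of $\ell$-good points, so that $|X_0|\le\nu|X|$. Take the arrows with both ends in $X_\ell$ and extend them to a complete system on $X_\ell$. If $x\in X_{\ell+1}$, then all points within distance $\rho$ of $x$ lie in $X_\ell$. So words of length at most $\rho$ act on $x$ as before, and $x$ passes in the new system. Hence $|X_{\ell+1}|\le\nu|X_\ell|$, which gives the first statement. The second holds because each point that fails prevents at most $(2k+1)^{\ell\rho}$ points from being $\ell$-good.
\end{proof}

Fix $\ell$ and put $R=(\ell+1)\rho$. The \emph{ball} around a point $x$ of a complete $k$-system is the system, rooted at $x$, formed by the points within distance $R$ of $x$ and the arrows that have an end at distance less than $R$ from $x$. It determines whether $x$ is $\ell$-good. Suppose that this ball is embedded into another complete $k$-system, with $x$ sent to $x'$. By induction on the length of $w$, the embedding sends $w(x)$ to $w(x')$ for every word $w$ of length at most $R$. Consequently,
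\begin{equation}\label{eq:ball}
\text{the image of the ball around $x$ is exactly the ball around $x'$.}
\end{equation}

Let $\Sigma_\ell$ be the set of isomorphism types of balls whose root is $\ell$-good, and let $N=N_\ell=|\Sigma_\ell|$. By \eqref{eq:ball}, every ball occurs in a complete system on its own set of points. So $\Sigma_\ell$ can be computed by inspecting the complete systems with at most $(2k+1)^R$ points.

Suppose that $N\ge1$. For a sequence $\sigma=(\sigma_i)_{i\in\Z_N}$ of elements of $\Sigma_\ell$, define a $(k+1)$-system $P_\sigma$ as follows. Take disjoint balls of types $\sigma_i$, one for each $i\in\Z_N$, and let the new map $s_{k+1}$ send the root of the $i$th ball to the root of the $(i+1)$st. It is undefined elsewhere.

\begin{claim}\label{claim:pattern}
If $N\ge1$, then for every $\sigma$, every $(k+1)$-system $Q$ contains at most $\nu^{\ell+1}|Q|/N$ copies of $P_\sigma$. If $\nu=1$, then $N\ge1$, and for some $\sigma$ there is a non-empty $(k+1)$-system $Q$ with at least $|Q|/(4N)$ copies of $P_\sigma$.
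\end{claim}

\begin{proof}
For the first statement we may assume that $s_1,\dots,s_k$ are permutations of $Q$. In a copy of $P_\sigma$ the roots form a cycle of $s_{k+1}$ of length $N$. By \eqref{eq:ball}, the points of this cycle are $\ell$-good, and the copy is the union of the cycle and the balls around its points. So distinct copies give distinct cycles, which are disjoint. The bound now follows from Claim~\ref{claim:amplify}.

Suppose that $\nu=1$. Take a complete $k$-system with $a\ge1$ points, at least half of them $\ell$-good; in particular $N\ge1$. Let $X$ be the disjoint union of $4N$ copies of it. Sort the $\ell$-good points of $X$, of which there are at least $2Na$, by the type of their ball. Split each of the $N$ classes into groups of size $a$, with fewer than $a$ points left over. This produces at least $N$ groups. Choose $N$ of them, say $\{x_{i,1},\dots,x_{i,a}\}$ for $i\in\Z_N$, and let $\sigma_i$ be the type of the $i$th group.

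Let $Q=X\times\Z_N$, with $s_1,\dots,s_k$ acting on the first coordinate, and set
\[
s_{k+1}(x_{i,j},q)=(x_{i+1,j},q+1).
\]
The map $s_{k+1}$ has $aN$ cycles, each of length $N$. Each cycle visits every set $X\times\{q\}$ once, so the balls around its points are disjoint, and together with the cycle they form a copy of $P_\sigma$. As $|Q|=4N^2a$, this gives $|Q|/(4N)$ copies.
\end{proof}

We now turn to graphs. Encoding coloured arrows by gadgets is standard (see, e.g., \cite[Appendix A]{LTV}). Here the encoding must also control the number of copies in host graphs that are not of the intended form. We achieve this by giving almost all vertices of the gadget degree $\Delta$.

Write $d=k+1$. A \emph{bead} is $K_{\Delta+1}$ with one edge removed, and its \emph{tips} are the ends of the missing edge. To form the \emph{block} $B$, start with a path $v_0v_1\dots v_{2d+1}$, called the \emph{spine}. Attach disjoint beads to each $v_j$, each by one edge from $v_j$ to a tip, until $v_j$ has degree $\Delta$. The other tip of a bead attached to $v_j$ is a \emph{port of position $j$}. Ports have degree $\Delta-1$, and all other vertices have degree $\Delta$. For $1\le j\le2d$ there are $\Delta-2$ ports of position $j$, and we number them. Put $b=|B|$, and note that $b$ does not depend on $\ell$.

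Given a $d$-system $P$, define a graph $\Gamma(P)$ by taking disjoint blocks $B_x$ for $x\in P$. For every arrow $s_i(x)=y$, join each port of position $i$ in $B_x$ to the port of position $d+i$ in $B_y$ that has the same number. The graph $\Gamma(P)$ has $b|P|$ vertices and maximum degree at most $\Delta$, and it is connected if $P$ is. Distinct copies of $P$ in a system $Q$ give distinct copies of $\Gamma(P)$ in $\Gamma(Q)$. The next claim is a converse.

\begin{claim}\label{claim:decode}
For every graph $G$ of maximum degree at most $\Delta$ there is a $d$-system $Q$ with $|Q|\le|G|$ such that, for every $d$-system $P$, the number of copies of $\Gamma(P)$ in $G$ is at most the number of copies of $P$ in $Q$.
\end{claim}

\begin{proof}
The points of $Q$ are the sequences $x=(\phi(v_0),\dots,\phi(v_{2d+1}))$, where $\phi$ is an embedding of $B$ into $G$. Every edge of $G$ at a non-port vertex of $\phi(B)$ belongs to $\phi(B)$. The non-port vertices of $B$ are those within distance $2$ of the spine, and they cover all edges of $B$. Hence the subgraph $B(x)=\phi(B)$, its ports and their positions depend only on $x$. Each port is incident with at most one edge of $G$ outside $B(x)$.

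Every triangle of $G$ that meets $B(x)$ lies in a bead of $B(x)$. Indeed, a triangle through a port uses an edge of $B(x)$ at that port, so in all cases the triangle contains a non-port vertex $u$ of $B(x)$. Its two edges at $u$ are in $B(x)$. So is the third edge, because $u$ has at most one neighbour that is a port. On the other hand, every vertex of a bead lies in a triangle, as $\Delta\ge3$.

It follows that the spine of $B(x)$ is a component of the subgraph of $G$ induced by the vertices that lie in no triangle. This component is a path with an even number of vertices, so no vertex keeps its index when the path is reversed. Thus $x$ is determined by any one of its entries together with the index of that entry. In particular, $|Q|\le|G|$.

Moreover, $x$ is determined by any one port $p$ of $B(x)$ together with its position $j$. To see this, note that the bead of $p$ is the closed neighbourhood of any vertex that shares a triangle with $p$. The other tip is the only other vertex of this bead not adjacent to $p$, and its unique neighbour outside the bead is the entry of $x$ with index $j$.

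Set $s_i(x)=y$ if the ports of position $i$ in $B(x)$ are perfectly matched to the ports of position $d+i$ in $B(y)$ by edges of $G$ that lie in neither $B(x)$ nor $B(y)$. A port has at most one edge outside its block, so by the previous paragraph $s_i$ is a partial injection.

For each copy of $\Gamma(P)$ in $G$, choose an embedding onto it. The images of the spines define an embedding of $P$ into $Q$. The resulting copy of $P$ determines the copy of $\Gamma(P)$: the latter is the union of the graphs $B(x)$, over the points $x$ of the former, and of the unique matchings that witness its arrows. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uncomputable}]
Suppose that such an algorithm exists. Given a Turing machine $M$, compute the test $\tau$ of Theorem~\ref{thm:bclv}, and do the following for $\ell=0,1,2,\dots$ in turn. Compute $\Sigma_\ell$, and stop if it is empty. Otherwise, for each of the finitely many sequences $\sigma$, run the algorithm on the connected graph $H_\sigma=\Gamma(P_\sigma)$. Stop if all its outputs are smaller than $1/(4CbN_\ell)$.

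If $M$ halts, then $\nu=1$. For every $\ell$, Claim~\ref{claim:pattern} shows that $\Sigma_\ell$ is non-empty and provides $\sigma$ and $Q$. Taking $G=\Gamma(Q)$ in \eqref{eq:star} gives $c(H_\sigma,T)\ge1/(4bN_\ell)$. So the procedure never stops.

If $M$ does not halt, then $\nu<1$. By \eqref{eq:star} and Claims~\ref{claim:pattern} and~\ref{claim:decode}, we have $c(H_\sigma,T)\le\nu^{\ell+1}/N_\ell$ for every $\sigma$. So the procedure stops, at the latest, when $\nu^{\ell+1}<1/(4C^2b)$.

Running this procedure in parallel with $M$ decides whether $M$ halts, which is impossible.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that $\ex(n,H,\F)/n^r$ converges whenever $\F$ is a finite family of forests. The limit can be approximated from below by enumerating the pairs $(G,Z)$ in Definition~\ref{defn:rc}. By Theorem~\ref{thm:uncomputable}, no algorithm can tell in general when this enumeration has come within a constant factor of the limit.

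Theorem~\ref{thm:uncomputable} treats $H$ as the input, and it leaves two questions about fixed pairs unanswered. Is there a single pair $(H,T)$ for which $c(H,T)$ is an uncomputable real number? And how slowly can $\ex(n,H,T)/n^r$ converge for one pair? It would also be interesting to characterise the trees $T$ for which $c(H,T)$ can be computed from $H$. We have done this only for stars.

Our results do not address exact values. In particular, they do not settle the conjecture of Alon and Shikhelman \cite{AS} that $\ex(n,K_s,T)$, for $s\ge3$, is attained by a disjoint union of cliques. Cheng and Tang \cite{CT} recently proved it for $s\ge(2|T|-1)/3$.

\end{document}
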